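\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ev}{\operatorname{ev}}
\begin{document}
\title{Singular vectors with nilpotent weights in current algebras and $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the singular vectors of given weight in a Verma module with nilpotent highest weight are governed by one polynomial ideal, and we compute it. For simple Lie algebras and their affine extensions at non-critical level, the formula holds for all weights, any number of nilpotent variables and Jordan cells of any rank. It also holds for principal $W$-algebras at non-degenerate weights. Using it we find logarithmic singular vectors which are not derivatives of any family of ordinary singular vectors. They occur at the weights of unitary WZW models and of $W_N$ minimal models, and their rank reaches the Coxeter number minus one. Finally we solve the Virasoro case, with nilpotent parts in both the weight and the central charge.
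\end{abstract}

\section{Introduction}

The study of conformal field theories in which $L_0$ has Jordan cells goes back to Gurarie \cite{gur}. Moghimi-Araghi, Rouhani and Saadat \cite{mrs} describe a cell of rank $N$ by a single field whose weight has a nilpotent part,
\begin{equation}
\Phi(\lambda z,\theta)=\lambda^{-(\Delta+\theta)}\Phi(z,\theta),\qquad \theta^N=0 .
\end{equation}
They locate logarithmic singular vectors, which supply differential equations for correlators, by substituting $\Delta+\theta$ in the Kac determinant. Related determinant conditions appear in \cite{flohr,ef}. Such a condition is necessary but not sufficient. For generic $c$, the determinant at grade 3 has a double zero at $\Delta=0$, yet there is no primary vector of that grade.

For the Virasoro algebra at fixed $c$, cells of rank two were analysed by Kyt\"ol\"a and Ridout \cite{kr}. For Kac--Moody algebras, ordinary singular vectors are described by Kac and Kazhdan \cite{kk}. First order deformations of irreducible modules are studied in \cite{gk}. The extension groups which contain the first order obstructions to deforming a singular vector are studied in \cite{abe,km} for finite dimensional algebras. We know of no earlier criterion valid to all orders for these algebras or for $W$-algebras.

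Here we replace the determinant by an exact criterion. The main result is the formula (\ref{main}) for simple and affine Lie algebras, and equation (\ref{W}) carries it over to $W$-algebras. Equation (\ref{transl}) evaluates it in closed form for translations in the affine Weyl group. This reveals a phenomenon that the Virasoro algebra does not have: a weight may be isolated among those which carry a given singular vector, and still admit a logarithmic version of it. The Virasoro answer is equation (\ref{vir}). Our tools are the description of deformed projective modules due to Soergel \cite{soe} and Fiebig \cite{f1,f2}, and Arakawa's results on quantum Hamiltonian reduction \cite{ar}.

Throughout, a singular vector is one annihilated by the raising operators. We do not classify vectors which are merely orthogonal to the module.

\section{Verma modules with nilpotent weights}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a finite dimensional simple Lie algebra, or the untwisted affine extension of such an algebra $\bar\g$. In the affine case a weight $\lambda$ has finite part $\bar\lambda$, and we assume $\kappa=(\lambda+\rho,\delta)\neq0$. If $\lambda-\mu$ is $n\delta$ plus a finite weight, we call $n$ the grade of $\mu$.

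Put $S=\C[\h^*]$, and let $R$ be its localization at the origin. A root $\gamma$ is regarded as the linear function $(\gamma,\cdot)\in S$. Thus $\delta\in S$ measures the variation of the level.

By a multiplet we mean a finite dimensional $R$-module $E$. Each $H\in\h$ is a linear function on $\h^*$, and so gives a nilpotent operator $H_E$. Let $H$ act on $E$ by $\lambda(H)+H_E$, let $\n_+$ act by zero, and induce to $\g$:
\begin{equation}
M(\lambda,E)=U(\n_-)\otimes E .
\end{equation}
The basic example is a finite dimensional commutative local algebra $E=A$, with highest weight $\lambda+\theta$ and $\theta\in\h^*\otimes A$ nilpotent. For $A=\C[\theta]/(\theta^N)$ and highest weight $\lambda+\theta\nu$ we recover a Jordan cell of rank $N$.

Let $\Sing_\mu M(\lambda,E)$ be the space of vectors in $U(\n_-)_{\mu-\lambda}\otimes E$ killed by $\n_+$. It is the kernel of a matrix with entries in $S$. Hence it equals $\Hom_S(\mathcal N,E)$, where $\mathcal N$ is the cokernel of the transposed matrix. The support of $\mathcal N$ consists of those $\nu$ for which the ordinary Verma module $M(\lambda+\nu)$ has a singular vector of weight $\mu+\nu$.

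Ordinary singular vectors are unique up to scale \cite{f1}. By Nakayama's lemma, $\mathcal N\otimes_SR$ is therefore of the form $R/I(\lambda,\mu)$, and
\begin{equation}\label{ann}
\Sing_\mu M(\lambda,E)\cong\{v\in E:\ I(\lambda,\mu)\,v=0\},
\end{equation}
naturally in $E$. The ideal is determined by this property, because an ideal of $R$ is determined by the multiplets it annihilates.

Take $E=A$. We call a singular vector \emph{full} if it does not vanish when the nilpotent variables are set to zero. Its multiples then form a copy of the whole cell $A$. By (\ref{ann}),
\begin{equation}\label{full}
\text{a full singular vector exists}\iff f(\theta)=0\ \text{ for all } f\in I(\lambda,\mu).
\end{equation}
The problem is thus to compute $I(\lambda,\mu)$.

Negative levels can be traded for positive ones. Let $\sigma$ be the anti-automorphism of $U(\g)$ equal to $-1$ on $\g$. For $u\in U(\n_-)$ of weight $-\gamma=\mu-\lambda$, write $[e_i,u]=Qh_i+Q'$ with $Q,Q'\in U(\n_-)$ and Chevalley generators $e_i,h_i$. Then
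\[
[e_i,\sigma u]=\sigma Q\,\bigl(\gamma(h_i)-2-h_i\bigr)+\sigma Q' .
\]
So $u$ gives a singular vector over the weight $\lambda+\theta$ exactly when $\sigma u$ gives one over $-2\rho-\mu-\theta$. Consequently $I(\lambda,\mu)$ is the image of $I(-2\rho-\mu,-2\rho-\lambda)$ under $\theta\mapsto-\theta$. This reverses the sign of $\kappa$, and from now on we assume that $\kappa$ is not a negative rational number.

\section{Singular vectors in current algebras}

Let $W$ be the Coxeter group generated by the reflections in the real roots which are integral for $\lambda$. There is no singular vector unless $\mu\in W\cdot\lambda$, where $w\cdot\lambda=w(\lambda+\rho)-\rho$ \cite{kk}. The orbit contains a dominant weight $\lambda_0$, whose stabilizer $W_J$ is finite and generated by simple reflections of $W$ \cite{kt}. Write
\[
\lambda=x\cdot\lambda_0,\qquad \mu=y\cdot\lambda_0,
\]
with $y$ shortest in $yW_J$. Fix a reduced word $y=s_1\cdots s_\ell$, and let $\alpha_k$ be the simple root of $W$ belonging to $s_k$. For $e\in\{0,1\}^\ell$ put $w_0=1$ and
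\begin{equation}
w_k=s_1^{e_1}\cdots s_k^{e_k},\qquad d_k(e)=(1-e_k)\,w_{k-1}(\alpha_k)\in S .
\end{equation}
We say that $e$ ends at $w_\ell$. We shall prove that $I(\lambda,\mu)$ is generated by the homogeneous ideal
\begin{equation}\label{main}
\boxed{\ I_{x,y}=\left\{F(0,\dots,0)\ \middle|\
\begin{array}{l}F\in S[X_1,\dots,X_\ell],\ \ F(d_1(e),\dots,d_\ell(e))=0\\
\text{for every $e$ which ends in } xW_J\end{array}\right\}.\ }
\end{equation}
In each degree this ideal is found by finite linear algebra.

We first recall what is needed from \cite{f1,f2}; singular blocks are also discussed in \cite{lan}. Let $M_R(\lambda)$ be the Verma module whose weight is deformed over $R$, so that $M(\lambda,E)=M_R(\lambda)\otimes_RE$. We work in the block of the deformed category $\mathcal O$ which contains it. Put
\[
Z=\Bigl\{(z_w)\in\prod_{w\in W}R:\ z_w\equiv z_{s_\gamma w}\bmod\gamma\ \text{ for all integral real roots }\gamma\Bigr\}.
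\]
Let $Z^J$ and $Z^s$ be the subrings invariant under right multiplication of $w$ by $W_J$ and by a simple reflection $s$. Over the fraction field of $R$, the $Z^J$-modules below split into components indexed by $W/W_J$. The projection of a module $B$ to the component $w$ is its stalk $B^w$. We use three facts.

(F1) There is a fully faithful $R$-linear functor $\V$ from modules with a finite Verma flag to $Z^J$-modules. It sends $M_R(w\cdot\lambda_0)$ to $R$, with $z$ acting as $z_w$. The rank of $(\V M)^w$ is the multiplicity of $M_R(w\cdot\lambda_0)$ in $M$.

(F2) Every finitely generated module is a quotient of a projective $P$ with a finite Verma flag. For such $P$, the module $\V P$ consists of the global sections of a sum of Braden--MacPherson sheaves \cite{bm}. In particular its stalks are free. Moreover, if $s_\gamma w<w$ and a section vanishes at $s_\gamma w$, then its value at $w$ lies in $\gamma\,(\V P)^w$.

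(F3) In a regular block, $\V$ turns translation through the $s$-wall into $Z\otimes_{Z^s}(\cdot)$. It turns translation onto the walls of $\lambda_0$ into restriction from $Z$ to $Z^J$. Both translations preserve projectives, and the dominant Verma module is projective.

Define commutative $Z$-algebras by $B_0=R$, on which $z$ acts as $z_1$, and
\[
B_k=Z\otimes_{Z^{s_k}}B_{k-1},\qquad B=B_\ell .
\]
By (F3) there is a projective $P$ in our block with $\V P=B$.

Let us describe $B$. The tuple $a_k=(w\alpha_k)_w$ lies in $Z$, and $Z=Z^{s_k}\oplus a_kZ^{s_k}$. Indeed, an element which is odd under $s_k$ is divisible by $w\alpha_k$ at each $w$. The quotient satisfies the congruences because distinct positive real roots are coprime. Put
\[
D_k=\tfrac12(a_k\otimes1+1\otimes a_k)\in B_k .
\]
Then $B_k=B_{k-1}\oplus D_kB_{k-1}$, so the square-free monomials in the $D_k$ form an $R$-basis of $B$.

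Each $e$ defines a homomorphism $\ev_e:B\to R$, given at the $k$th step by $z\otimes b\mapsto z_{w_k}\ev_e(b)$. It is well defined since $z_{w_k}=z_{w_{k-1}}$ for $z\in Z^{s_k}$. We have
\[
\ev_e(D_k)=\tfrac12(w_k\alpha_k+w_{k-1}\alpha_k)=d_k(e).
\]
The matrix of the $\ev_e$ on the monomial basis is triangular with non-zero diagonal. Hence $B^w$ is the image of $B$ under those $\ev_e$ which end in $wW_J$. If $\mathfrak d=(D_1,\dots,D_\ell)$, this gives
\begin{equation}\label{quot}
B^x/\mathfrak dB^x=R/I_{x,y}R .
\end{equation}

Only $e=(1,\dots,1)$ ends in $yW_J$, and the kernel of its evaluation is $\mathfrak d$. Every other $e$ ends at an element $w<y$, with $w\cdot\lambda_0>\mu$. So $M_R(\mu)$ occurs once in the flag of $P$ and has the lowest weight there. It follows that there is a surjection $\pi:P\to M_R(\mu)$. The map $\V\pi$ is a non-zero multiple of $\ev_{(1,\dots,1)}$, and its kernel is $\mathfrak d$.

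For any projective $P'$ as in (F2) we have
\begin{equation}\label{hom}
\Hom(P',M(\lambda,E))=\Hom(P',M_R(\lambda))\otimes_RE=\Hom_R((\V P')^x,E),
\end{equation}
naturally in $P'$ and $E$. The first equality holds by projectivity. The second follows from (F1) and the freeness of the stalk.

A singular vector of weight $\mu$ is the same thing as a map $\varphi:P\to M(\lambda,E)$ which kills $\ker\pi$. Let $\tilde\varphi:B^x\to E$ correspond to $\varphi$ under (\ref{hom}). By (F1), multiplication by $D_k$ comes from an endomorphism of $P$, and $\pi D_k=0$. Thus if $\varphi$ kills $\ker\pi$, then $\tilde\varphi$ kills $\mathfrak dB^x$.

Conversely, suppose that $\tilde\varphi$ kills $\mathfrak dB^x$. Choose a projective $P'$ and a map $\psi:P'\to P$ with image $\ker\pi$. The image of $\V\psi$ lies in $\mathfrak d$, so (\ref{hom}) gives $\varphi\psi=0$. We conclude that
\[
\Sing_\mu M(\lambda,E)=\Hom_R(B^x/\mathfrak dB^x,E).
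\]
Together with (\ref{quot}), this proves $I(\lambda,\mu)=I_{x,y}R$.

The zero set of $I_{x,y}$ is the union of the linear subspaces $d_1(e)=\dots=d_\ell(e)=0$, over the $e$ which end in $xW_J$. This is the information contained in the ordinary theory \cite{kk}. Logarithmic singular vectors depend on the ideal itself.

As an example take $\g=sl_4$, $\lambda+\rho=(1,1,0,0)$ and $\mu+\rho=(0,0,1,1)$, and let indices now label the nodes of the Dynkin diagram. Then $x=1$, $W_J=\langle s_1,s_3\rangle$ and $y=s_2s_1s_3s_2$. Five sequences end in $W_J$, and their vectors $d(e)$ are
\[
\bigl(\alpha_2,\ (1-a)\alpha_1,\ (1-b)\alpha_3,\ \alpha_2+a\alpha_1+b\alpha_3\bigr),\quad a,b\in\{0,1\},
\]
and $(0,\ \alpha_1+\alpha_2,\ \alpha_2+\alpha_3,\ 0)$. The polynomials $\sum X_k-\alpha_1-2\alpha_2-\alpha_3$ and $(X_1-\alpha_2)(X_2-\alpha_1-\alpha_2)$ vanish on all five. Their constant terms generate the full ideal of the zero set, which is a pair of lines. Therefore
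\[
I_{x,y}=\bigl(\alpha_1+2\alpha_2+\alpha_3,\ \alpha_2(\alpha_1+\alpha_2)\bigr).
\]
Along any other line in the plane of these two, there is a full singular vector of rank two and none of rank three.

\section{Isolated logarithmic singular vectors}

The formula simplifies when $\lambda$ is regular and dominant, so that $x=1$ and $W_J$ is trivial. For each $w\in W$ there is a Schubert class $\xi^w\in Z$ \cite{kos}. Its entries are homogeneous polynomials of degree $\ell(w)$ in the roots, and $\xi^w_v=0$ unless $v\geq w$. The entry $\xi^w_w$ is the product of the positive $\gamma$ with $s_\gamma w<w$.

For $z\in Z$, the element $z-z_1$ of $B$ vanishes in $B^1$. So $z_y-z_1\in I(\lambda,y\cdot\lambda)$.

Conversely, let $b\in B$ be non-zero and vanish in $B^1$. Take $w$ of least length with $b^w\neq0$. By (F2), $b^w$ is divisible in the free module $B^w$ by each factor of $\xi^w_w$, and hence by $\xi^w_w$. Subtracting a suitable element of $\xi^wB$ removes $b^w$ and otherwise changes only components above $w$. Since $B$ has finitely many components, repetition gives $b\in\sum_{w\neq1}\xi^wB$. We obtain
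\begin{equation}\label{dom}
I(\lambda,y\cdot\lambda)=(z_y-z_1:\ z\in Z)=(\xi^w_y:\ w\neq1).
\end{equation}

Now let $\g$ be affine, and let $\lambda$ be regular and dominant. Assume that there is an integer $q\geq1$ with the following property: for every root $\alpha$ of $\bar\g$, the $n$ for which $\alpha+n\delta$ is integral form a coset of $q\Z$. This covers the dominant integral weights, with $q=1$, and the principal admissible weights \cite{kw}. The group $W$ then contains the translations $t_\beta$ with $\beta\in qQ^\vee$, where $Q^\vee$ is the coroot lattice of $\bar\g$.

Identify $\bar\h$ with its dual. Let $p_1,\dots,p_r\in\C[\bar\h]$ be basic invariants of the finite Weyl group. Their degrees are $m_j+1$, where $m_1\leq\dots\leq m_r=\mathsf h-1$ are the exponents and $\mathsf h$ is the Coxeter number. Let $g_j=\partial_\beta p_j$ be the derivative along $\beta$. We claim that for every non-zero $\beta\in qQ^\vee$,
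\begin{equation}\label{transl}
\boxed{\ I(\lambda,t_\beta\cdot\lambda)=(\delta,\ \partial_\beta p_1,\dots,\partial_\beta p_r).\ }
\end{equation}

For a finite root we have $t_\beta\alpha=\alpha-(\alpha,\beta)\delta$. Applying (\ref{dom}) to $z_w=w\alpha$ shows that $\delta$ is in the ideal. Next, $wp_j\equiv p_j$ modulo $\delta$ for all $w$. Since $\delta$ is coprime to the real roots, $z_w=(wp_j-p_j)/\delta$ defines an element of $Z$. It has $z_1=0$ and $z_{t_\beta}\equiv-g_j$ modulo $\delta$. This proves one inclusion.

For the other, fix $w\neq1$ and put
\[
F(\nu,\beta)=\xi^w_{t_\beta}(\nu)\big|_{\delta=0},\qquad \nu\in\bar\h,\quad \beta\in qQ^\vee .
\]
We must show that $F$ lies in the ideal generated by the $g_j$. The idea is to treat $\beta$ as a variable.

Let $Z_0\subset Z$ consist of the tuples whose entries are polynomials in the roots. The group $W$ acts on it by $(uz)_v=u(z_{u^{-1}v})$. For an integral real root $\gamma$,
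\begin{equation}\label{dd}
(1-s_\gamma)Z_0\subset\gamma Z_0 .
\end{equation}
Indeed, each entry of $z-s_\gamma z$ is divisible by $\gamma$. The quotient satisfies the congruences for roots other than $\pm\gamma$ by coprimality. It satisfies those for $\gamma$ because it is $s_\gamma$-invariant.

Take integral roots $\gamma=\alpha+n\delta$ and $\gamma'=\gamma+q\delta$. Then $t=s_\gamma s_{\gamma'}$ is the translation by $\pm q\alpha^\vee$, and
\[
1-t=(1-s_\gamma)+s_\gamma(1-s_{\gamma'}).
\]
Let $\bar Z$ be the set of tuples obtained from $Z_0$ by setting $\delta=0$. By (\ref{dd}), $(1-t)\bar Z\subset\alpha\bar Z$. Translations act $\C[\bar\h]$-linearly on $\bar Z$, so $(1-t)^k\bar Z\subset\alpha^k\bar Z$ for all $k$.

Thus the $k$th finite difference of $F$, taken in $\beta$ along $q\alpha^\vee$, is divisible by $\alpha(\nu)^k$. For $k>\ell(w)$ it must vanish, by degree. Hence $F$ is a polynomial in $\nu$ and $\beta$ together. Writing the derivative as the logarithm of the shift, we also see that the $k$th derivative of $F$ in $\beta$ along $\alpha^\vee$ is divisible by $\alpha(\nu)^k$.

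The $g_j$ are linear in $\beta$. Their determinant is the Jacobian of the $p_j$, a non-zero multiple of $\prod_{\alpha>0}\alpha(\nu)$. So $F$ has a unique expansion
\begin{equation}\label{exp}
F=\sum_{\mathbf a}F_{\mathbf a}(\nu)\,g_1^{a_1}\cdots g_r^{a_r},
\end{equation}
where the rational functions $F_{\mathbf a}$ can have poles only on root hyperplanes.

Fix a root $\alpha$. Write $\nu=(u,\nu')$ and $\beta=(b,\beta')$, where $u=\alpha(\nu)$, $b=\alpha(\beta)$, and primes denote components orthogonal to $\alpha$. The divisibility just proved says that $F\in\C[u,\nu',ub,\beta']$. Each $p_j$ is even in $u$, so $g_j$ is a linear combination of $ub$ and $\beta'$ with polynomial coefficients. The determinant of this system is the Jacobian divided by $u$, which does not vanish at a generic point of $u=0$. Solving for $ub$ and $\beta'$ shows that no $F_{\mathbf a}$ has a pole along $u=0$.

All the $F_{\mathbf a}$ are therefore polynomials. Finally $F(\nu,0)=\xi^w_1=0$, so (\ref{exp}) has no constant term. This completes the proof of (\ref{transl}).

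The divisibility argument and the generators $g_j$ are modelled on the known description of the equivariant cohomology of the affine Grassmannian \cite{gkm,bf}. The quotient
\[
A_\beta=\C[\bar\h]/(g_1,\dots,g_r)
\]
is an instance of the Solomon--Terao algebras of \cite{ammn}.

We now draw the consequences. Assume $r\geq2$, and take weights modulo multiples of $\delta$, which only shift the grading operator. Call $\beta$ \emph{generic} if it lies in no hyperplane spanned by roots. The gradients of the $p_j$ at $\nu$ span the orthogonal complement of the roots vanishing at $\nu$ \cite{st}. So for generic $\beta$ the only common zero of the $g_j$ is $\nu=0$. Three statements follow.

(i) \emph{For generic $\beta$, the weight $\lambda$ is isolated among the weights which carry this singular vector. Nevertheless there is a full singular vector over $A_\beta$, and}
\begin{equation}
\dim A_\beta=m_1m_2\cdots m_r>1 .
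\end{equation}
Indeed the $g_j$ form a regular sequence of degrees $m_j$. This logarithmic singular vector cannot be obtained by differentiating a family of ordinary ones, since no such family exists.

(ii) \emph{For generic $\beta$ and highest weight $\lambda+\theta\nu+O(\theta^2)$ with $\nu\neq0$, a full singular vector of rank $N$ requires $N\leq\mathsf h-1$. This bound is attained.} If $\nu$ changes the level, the generator $\delta$ forces $N=1$. Otherwise $g_j(\nu)\neq0$ for some $j$, and (\ref{full}) gives $N\leq m_j$. For the converse, the $r-1$ homogeneous equations $g_1=\dots=g_{r-1}=0$ have a non-zero solution $\nu$. The remaining generator is proportional to $\theta^{\mathsf h-1}$ along $\lambda+\theta\nu$.

(iii) \emph{For every rational $\nu\in\bar\h$ outside a proper subvariety, there is a generic $\beta$ for which $L_0$ has a Jordan cell of rank $\mathsf h-1$ on the singular vectors of weight $t_\beta\cdot\lambda$ over $\lambda+\theta\nu$, $\theta^{\mathsf h-1}=0$.} Choose the $p_j$ with rational coefficients. Let $\beta(\nu)$ be the vector product of the gradients of $p_1,\dots,p_{r-1}$ at $\nu$. This polynomial map is non-zero and Weyl equivariant up to sign, so its values span $\bar\h$. Outside a proper subvariety, $\beta(\nu)$ is therefore generic. We may also require $(\bar\lambda+\bar\rho,\nu)\neq0$, since $\bar\lambda+\bar\rho\neq0$ by regularity. Take for $\beta$ a non-zero multiple of $\beta(\nu)$ in $qQ^\vee$. Then $g_j(\nu)=0$ for $j<r$, so a full singular vector of rank $\mathsf h-1$ exists. On its multiples, $L_0$ acts as a constant plus $\theta(\bar\lambda+\bar\rho,\nu)/\kappa+O(\theta^2)$, which is a single Jordan cell.

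For $sl_N$ the generators are $\sum_i\beta_i\nu_i^j$ with $1\leq j<N$. Here $\dim A_\beta=(N-1)!$ and the maximal rank in (ii) is $N-1$. For $E_8$ it is $29$.

As an example take $\widehat{sl}_3$ at level one, the vacuum weight, and $\beta=(-2,1,1)$. The grade of $t_\beta\cdot\lambda$ is
\begin{equation}\label{grade}
n=(\bar\lambda+\bar\rho,\beta)+\tfrac12\kappa(\beta,\beta)=9 .
\end{equation}
The linear generator forces $\nu$ to be proportional to $(0,1,-1)$. The quadratic generator then imposes $\theta^2=0$. So this singular vector has a logarithmic partner, although it disappears under every small actual change of the weight.

\section{$W$-algebras}

Let $\mathcal W$ be the principal $W$-algebra of $\bar\g$ at fixed $\kappa\neq0$, and let $\mathcal H$ be the ``$-$'' reduction functor of \cite{fkw}. Call $\lambda$ non-degenerate if no root of $\bar\g$ is integral for it. We use the following results of Arakawa \cite[Section 7]{ar}.

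(A1) The higher reduction cohomologies vanish on category $\mathcal O$, so $\mathcal H$ is exact.

(A2) $\mathcal H$ sends a Verma module to a Verma module. For non-degenerate weights it sends the dual of a Verma module to the dual of a Verma module.

(A3) $\mathcal H$ respects the grade. At the lowest grade of a module it gives the Whittaker coinvariants of $\bar\n_-$. There the zero mode algebra of $\mathcal W$ acts as the centre of $U(\bar\g)$, up to a fixed relabelling.

By the long exact sequence, (A1) extends to finite extensions of modules in $\mathcal O$. Statement (A3) is a property of the BRST complex and holds for these as well.

Let $\lambda$ be non-degenerate, and let $E$ be a multiplet in which only $\bar\lambda$ is deformed. Put $M=M(\lambda,E)$. The module $\mathcal H(M)$ is filtered by $\dim E$ Verma modules and is generated by its lowest grade $E$. So it is the Verma module of $\mathcal W$ induced from $E$. Since $\bar\lambda+\bar\rho$ is regular, the zero mode eigenvalues are local coordinates at $\bar\lambda$. Every nilpotent deformation of these eigenvalues is therefore obtained in this way.

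Fix a grade $n$, and let $L\subset M$ be the largest submodule with no vectors of grade below $n$. Its grade $n$ part $L_n$ consists of the vectors of $M_n$ killed by all positive current modes. All weights of $L_n$ are non-integral on every finite root. The corresponding Verma modules of $\bar\g$ are thus irreducible and have distinct central characters. It follows that $L_n$ is freely generated over $U(\bar\n_-)$ by its highest weight vectors. By (A3),
\[
\mathcal H(L)_n\cong\bigoplus_{\mu\text{ of grade }n}\Sing_\mu M .
\]
These vectors are primary for $\mathcal W$, because $\mathcal H(L)$ has no lower grade.

Conversely, let $\chi\in\mathcal H(M)_n$ be primary. Suppose that $\chi\in\mathcal H(V)$ for a submodule $V\subset M$ whose lowest grade is $m<n$. Choose a maximal weight $\lambda'$ of $V_m$, and a non-zero functional on its generalized weight space which is an eigenvector of $\h$. This functional defines a map $\varphi:V\to M(\lambda')^*$ which is non-zero at grade $m$.

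The weight $\lambda'$ is again non-degenerate. By (A2), $\mathcal H(M(\lambda')^*)$ has no primary vector of grade greater than $m$. Hence $\mathcal H(\varphi)\chi=0$, and $\chi\in\mathcal H(\ker\varphi)$ by exactness. The grades below $n$ of $M$ have finite total length over $\bar\g$, and passing from $V$ to $\ker\varphi$ decreases this length. Starting from $V=M$, we reach a submodule of $L$ after finitely many steps. We have proved
\begin{equation}\label{W}
\{\text{primary vectors of grade $n$ in }\mathcal H(M(\lambda,E))\}\ \cong\bigoplus_{\mu\text{ of grade }n}\{v\in E:\ I(\lambda,\mu)\,v=0\}.
\end{equation}

The minimal models of $\mathcal W$ come from non-degenerate admissible weights \cite{fkw,ar}. For the principal ones, statements (i)--(iii) hold word for word at fixed central charge. In particular, every $W_N$ minimal model with $N\geq3$ has isolated logarithmic singular vectors of rank $N-1$ in its Verma modules.

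As an example, the $W_3$ vacuum of the three-state Potts model has $\kappa=4/5$ and $\bar\lambda+\bar\rho=\bar\rho/5$. Taking $\beta=5(-2,1,1)$ in the formula for the grade in (\ref{grade}), we find such a vector of rank two at grade $57$.

\section{Roots of the Kac determinant}

We return to the Virasoro algebra, now with no restriction on the weight, and allow nilpotent parts in both $\Delta$ and $c$. Write
\[
c=13-6t-\frac6t,\qquad \Delta=\frac{x^2-(t-1)^2}{4t},
\]
and let $\Delta_{r,s}$ be the value of $\Delta$ at $x=rt-s$. The product
\[
F_n=\prod_{rs=n}(\Delta-\Delta_{r,s})
\]
is a square-free polynomial in $\Delta$ and $c$.

Singular vectors of a given grade are unique up to scale, and one of grade $n$ exists at each zero of $F_n$ \cite{ff}. So the argument of Section 2 gives an ideal $I_n$ in the local ring at $(\Delta_0,c_0)$ which satisfies (\ref{ann}), and $I_n\subset(F_n)$. Assume that an ordinary singular vector of grade $n$ exists at this point, so that $I_n$ is proper.

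In the appendix we prove the following. If $f(t,\Delta)$ is holomorphic on $\C^*\times\C$, and $f(t,\Delta_{r,s})=f(t,\Delta_{r,s}+rs)$ for all $r,s\geq1$, then
\begin{equation}\label{cas}
f(t,\Delta+n)-f(t,\Delta)\in I_n .
\end{equation}
Here $I_n$ is extended to holomorphic germs in $(t,\Delta)$. The weight $\Delta_{r,s}+rs$ corresponds to $x=rt+s$. Hence both $\cos\pi x$ and $\cos(\pi x/t)$ are admissible choices of $f$.

Introduce coordinates $a,b$ by $x=a-b$ and $t=ab/n$. Then $\Delta+n$ corresponds to $x=a+b$. The map $(a,b)\mapsto(\Delta,c)$ has finite fibres, so the extension of local rings is faithfully flat. We may therefore compare ideals in the new coordinates. By (\ref{cas}), $I_n$ contains
\[
K=\Bigl(\sin\pi a\,\sin\pi b,\ \ \sin\frac{\pi n}a\,\sin\frac{\pi n}b\Bigr).
\]
Also $(a-b)^2-(ab/s-s)^2=-(a^2-s^2)(b^2-s^2)/s^2$. So up to a unit,
\[
F_n=\prod_{s\mid n}(a^2-s^2)(b^2-s^2).
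\]

The functions $\sin\pi z$ and $\sin(\pi n/z)$ have simple zeros. Their common zeros form the set $D$ of positive and negative divisors of $n$. At a point $(a_0,b_0)$ there are three cases.

If $a_0,b_0\in D$, then $K=((a-a_0)(b-b_0))=(F_n)$.

If exactly one of them is in $D$, say $a_0$, then $K=(a-a_0)=(F_n)$.

If neither is in $D$, then $F_n$ is a unit. Since $K$ is proper, both its generators vanish. One of the two functions must vanish at $a_0$ only, and the other at $b_0$ only. Thus $K=(a-a_0,\,b-b_0)$.

Since $K\subset I_n\subset(F_n)$ and $I_n$ is proper, we obtain
\begin{equation}\label{vir}
I_n=\begin{cases}(F_n)&\text{if }F_n(\Delta_0,c_0)=0,\\ (\Delta-\Delta_0,\ c-c_0)&\text{otherwise.}\end{cases}
\end{equation}
In contrast with Section 4, an isolated singular vector of the Virasoro algebra never has a logarithmic version.

On $F_n=0$, with $c$ fixed and weight $\Delta_0+\theta$, the largest rank of a full singular vector is the number of pairs $(r,s)$ with $rs=n$ and $\Delta_{r,s}=\Delta_0$. Two such pairs have the same values of $(rt\pm s)^2$. So the only possible companion of $(r,s)$ is $(s/|t|,\,r|t|)$, with $t$ rational, and the rank is at most two. For $n=2$ it is two exactly at $(\Delta_0,c_0)=(\tfrac14,1)$ and $(-\tfrac54,25)$, as found in \cite{mrs,flohr}. The rank two condition for general $n$ agrees with \cite[Section 7]{kr}.

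\section{Appendix: Casimir operators}

In this appendix we prove (\ref{cas}). The idea of building Casimir operators from functions which agree on linked weights is due to Feigin and Fuchs \cite{ffc} and to Kac \cite{kac}.

Let $O$ be the ring of holomorphic germs at $(t_0,\Delta_0)$. Let $M_j$ be the Verma module over $O$ of weight $\Delta+j$, and put $f_j=f(t,\Delta+j)$. Consider graded modules $V=\bigoplus_{j\geq0}V_j$ with $L_0=\Delta+j$ on $V_j$.

Let $P$ be generated by a vector $v$ of grade $n$, subject only to the absence of negative grades. Then $\Hom(P,V)=V_n$. By the Poincar\'e--Birkhoff--Witt theorem, $P$ has a filtration whose successive pieces, from the bottom, are sums of copies of $M_0,M_1,\dots,M_n$. Over the fraction field these Verma modules are irreducible and the filtration splits. Let $\Omega$ act by $f_j$ on the copies of $M_j$.

We claim that $\Omega P\subset P$. Each grade of $P$ is free and $O$ is normal, so it is enough to check this after localizing at a prime $\mathfrak p$ of height one.

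Let $X$ be a module over $O_{\mathfrak p}$ with such a filtration, whose bottom piece $X'$ is a sum of copies of $M_j$. Let $\epsilon$ be the projector onto $X'$ over the fraction field. The vectors $u$ and $\epsilon u$ have the same images in grade $j$ under all products of positive modes. Hence $\epsilon$ is a regular map followed by the inverse Gram matrix of $M_j$. In particular $X'$ splits off unless $\mathfrak p$ defines a Kac curve $\Delta+j=\Delta_{r,s}(t)$.

Different triples $(j,r,s)$ give different curves. So at most one $j$ is exceptional for $\mathfrak p$, and if there is none the claim is clear. Otherwise split off the lower pieces. We may then assume that $X'$ is the exceptional piece, and that $X/X'$ is a direct sum of modules $M_i$ with $i>j$.

Modulo $\mathfrak p$, the singular vector of grade $rs$ in $M_j$ generates an irreducible Verma submodule. By Kac's formula, its dimension at each grade equals the order of vanishing of the Gram determinant. So this submodule is the whole radical, and the inverse Gram matrix has a simple pole. The residue of $\epsilon$ is then a module map from $X/X'$ to $X'$, modulo $\mathfrak p$. It vanishes on $M_i$ unless $i=j+rs$, because $M_j$ has no singular vector at any other positive grade.

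Let $\tilde\Omega$ be any $O_{\mathfrak p}$-linear lift to $X$ of the operator which is $f_i$ on each summand $M_i$ of $X/X'$. Then
\[
\Omega=\tilde\Omega+\epsilon\,(f_j-\tilde\Omega).
\]
The residue of the second term is $f_j-f_{j+rs}$ times the residue of $\epsilon$. This factor lies in $\mathfrak p$ by the hypothesis on $f$, and the claim follows.

Finally put $A=O/I_nO$. There is a singular vector $\chi\in M_0\otimes A$ of grade $n$ with $A\chi\cong A$. Let $\varphi:P\to M_0\otimes A$ send $v$ to $\chi$. Every map $P\to M_i$ intertwines $\Omega$ with $f_i$. Since $\chi$ is singular, $\varphi$ factors through $M_n$, and so $\varphi(\Omega v)=f_n\chi$. Since $\chi$ lifts to a vector of $M_0$, the map $\varphi$ also factors through $M_0$, and so $\varphi(\Omega v)=f_0\chi$. Hence $f_n-f_0$ vanishes in $A$, which is (\ref{cas}).

\end{document}
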